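\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\be}{\mathbf{e}}

\title{Strict Concavity and Interlacing\\ of Token-Graph Spectral Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_k$ and $D_k$ be the adjacency and degree matrices of the $k$-token
graph of a nonnegatively weighted graph, and let $h_k$ be the largest
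eigenvalue of $A_k+\vartheta D_k$, where $-1\leq\vartheta\leq1$. Jiang and
Wei proved that $h_k$ is concave in $k$. We prove that
$(h_{k-1}+h_{k+1})/2$ always lies between the two largest eigenvalues at
level $k$, and we find every case of equality for connected graphs. In
particular, concavity is strict for $|\vartheta|<1$. In that range we also
bound the second difference $\Gamma_k=2h_k-h_{k-1}-h_{k+1}$ from below by a
power of the spectral gap $g_k$ at level $k$, so the two quantities are
polynomially equivalent. For adjacency matrices the comparison is linear:
$g_k/(4k^2(n-k)^2)\leq\Gamma_k\leq g_k$. As a consequence of interlacing, the
first excited level of the spin-$\frac12$ Heisenberg antiferromagnet on any
connected balanced bipartite graph is a single triplet.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a finite graph on $n\geq2$ vertices with nonnegative edge
weights. The vertices of its $k$-token graph $F_k(G)$ are the $k$-subsets of
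$V$. Two of them are joined, with weight $w_e$, when their symmetric
difference is an edge $e$ \cite{fabila}. With $A_k$ and $D_k$ the weighted
adjacency and degree matrices of $F_k(G)$, set
\[
 H_k=A_k+\vartheta D_k,\qquad h_k=\lmax(H_k)\qquad(0\leq k\leq n).
\]

Apte, Parekh, and Sud (APS) conjectured that $h_k$ is nondecreasing up to the
middle level when $\vartheta=1$ and when $\vartheta=0$
\cite[Conjectures 5 and 6]{aps}. Jiang \cite[Theorem 1.1]{jiang} and,
independently, Wei \cite[Theorem 7.2]{wei} settled both conjectures by showing
that $h_k$ is concave for $-1\leq\vartheta\leq1$. Wei also showed that this
interval cannot be enlarged. Both proofs take a large-time limit in a
log-concavity inequality. Such a limit does not say when concavity is strict
or how large the second difference is.

We address both questions by bringing in the second eigenvalue. For
$1\leq k\leq n-1$, let $s_k$ be the second largest eigenvalue of $H_k$,
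counted with multiplicity, and put
\[
 m_k=\frac{h_{k-1}+h_{k+1}}2,\qquad
 \Gamma_k=2h_k-h_{k-1}-h_{k+1},\qquad g_k=h_k-s_k .
\]

\begin{theorem}[Strict interlacing]\label{thm:interlace}
For every nonnegatively weighted graph, every $-1\leq\vartheta\leq1$, and
every $1\leq k\leq n-1$,
\begin{equation}\label{eq:interlace}
 s_k\leq\frac{h_{k-1}+h_{k+1}}2\leq h_k,
 \qquad\text{that is,}\qquad 0\leq\Gamma_k\leq2g_k .
\end{equation}
If $G$ is connected, both inequalities are strict, with exactly the following
exceptions.
\begin{enumerate}
\item[(i)] If $\vartheta=-1$, then $\Gamma_k=0$.
\item[(ii)] If $\vartheta=1$ and $G$ is bipartite with class sizes $a<k<b$,
then $\Gamma_k=0$.
\item[(iii)] If $\vartheta=1$ and $G$ is bipartite with both classes of size
$k$, then $\Gamma_k=2g_k$, and $s_k$ is a simple eigenvalue.
\end{enumerate}
\end{theorem}

The weak form of the right inequality in \eqref{eq:interlace} is the theorem
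of Jiang and Wei. The left inequality shows that any lower bound for
$\Gamma_k$ must degenerate when the gap $g_k$ does. For $|\vartheta|<1$, a
small gap is the only obstruction, up to polynomial losses.

\begin{theorem}[Quantitative concavity]\label{thm:quant}
There is an absolute constant $c>0$ such that, for every connected graph of
total weight $W=\sum_ew_e$, every $|\vartheta|<1$, and every
$1\leq k\leq n-1$,
\[
 \Gamma_k\geq c\,\frac{(1-|\vartheta|)^3}{n^{13}}
 \Bigl(\frac{g_k}{W}\Bigr)^{5}g_k .
\]
\end{theorem}

For the adjacency spectral radius both bounds improve, and the weights
disappear from the comparison.

\begin{theorem}[Adjacency matrices]\label{thm:adj}
Let $\vartheta=0$. For every nonnegatively weighted graph and every
$1\leq k\leq n-1$,
\begin{equation}\label{eq:adj}
 \frac{g_k}{4k^2(n-k)^2}\leq\Gamma_k\leq g_k .
\end{equation}
The upper bound is an equality for every weighted path and every $k$.
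\end{theorem}

Thus the upper bounds are optimal for both APS matrices. We do not claim that
the lower bounds are optimal. Section~\ref{sec:consequences} derives the
strict forms of the APS inequalities and identifies the first excited level
of the full operator $\bigoplus_kH_k$.

The proof of Theorem~\ref{thm:interlace} runs as follows. Around each
$(k-1)$-set, the Perron vector at level $k+1$ defines a small symmetric
matrix. Inverting these matrices turns an eigenvector at level $k$, with
eigenvalue $\lambda$, into a function $\tau$ on level $k-1$. An edge-by-edge
computation gives $H_{k-1}\tau\leq(2\lambda-h_{k+1})\tau$ entrywise, with an
explicit remainder. If $\lambda=m_k$, the remainder must vanish, and for
$|\vartheta|<1$ this forces the eigenvector to be zero. So no eigenvalue
crosses $m_k$ while $G$ is deformed to the complete graph, where the spectrum
is known. Theorem~\ref{thm:quant} comes from inserting small perturbations
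into Jiang's heat flow. Theorem~\ref{thm:adj} uses two copies of the token
system.

Several ideas are borrowed. Deforming to a symmetric case while excluding
degeneracy is the method of Hilbert and Alexandrov for the
Alexandrov--Fenchel inequality; see \cite{schneider}. Our summed identity is
a Lyapunov inequality, of the kind that underlies the inertia theorem of
Ostrowski and Schneider \cite{os}. Section~\ref{sec:quant} relies on the
Lorentzian preservers of Br\"and\'en and Huh \cite{bh} as used by Jiang.
Section~\ref{sec:adj} combines a path-switching argument familiar from
matchings \cite{kratt} with duplicated variables in the manner of Ginibre
\cite{ginibre}.

The closest gap estimates concern Suzuki--Fisher Hamiltonians in a field
$\mu>0$. Bravyi, Gosset, Liu, and Wong \cite{bglw} proved the sharp bound
$2\mu$, Rayudu and Takahashi \cite{rt} independently proved a bound linear in
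$\mu$, and Wei \cite{wei} and Hofgard \cite{hofgard} treated non-Hermitian
operators. For our models that field breaks conservation of token number, and
the bounds vanish without it. In physical terms, $\Gamma_k$ is the charge gap
and $g_k$ is the neutral gap. Lemm, Nachtergaele, Warzel, and Young
\cite{lnwy} proved that the charge gap dominates the neutral gap in fractional
quantum Hall systems, which is the direction opposite to the upper bounds
here. We know of no earlier proof of the left inequality in
\eqref{eq:interlace}, of the equality classification, or of
Theorems~\ref{thm:quant} and~\ref{thm:adj}.

\section{Token operators and spectral preliminaries}

Edges of weight zero are omitted. We regard vectors as functions of subsets
of $V$, call the functions on $k$-sets \emph{level $k$}, and write $S+i$ and
$S-i$ for adding and removing an element. For an edge $e$, define
\[
 (A_ef)(S)=f(S\mathbin\triangle e),\qquad (D_ef)(S)=f(S)
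 \qquad\text{if }|S\cap e|=1,
\]
and let both be zero otherwise. With $L_e=A_e+\vartheta D_e$, the operator
$H=\sum_ew_eL_e$ restricts to $H_k$ on level $k$. Taking complements shows
that $H_k$ and $H_{n-k}$ are permutation-similar.

If $G$ is connected, so is every $F_k(G)$ \cite{fabila}. Then $h_k$ is simple
and has a positive unit eigenvector $\phi_k$, which depends continuously on
$(w,\vartheta)$. We also use the following form of the Perron--Frobenius
theorem: a symmetric, entrywise nonnegative matrix $M$ has a nonnegative top
eigenvector, and consequently
\begin{equation}\label{eq:growth}
 \lmax(M)=\lim_{j\to\infty}\bigl(\one^*M^{2j}\one\bigr)^{1/(2j)} .
\end{equation}

For $v\in\R^V$, let $(\partial_vf)(S)=\sum_{i\notin S}v_if(S+i)$. Suppose that
$\vartheta=1$ and that $G$ is connected and bipartite, with class sizes
$a\leq b$. Let $\sigma\in\{\pm1\}^V$ be the sign vector of the bipartition.
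We need two facts.
\begin{enumerate}
\item[(B1)] $\partial_\sigma$ commutes with $H$ and is injective on every
level $\ell>n/2$.
\item[(B2)] $h_\ell$ is constant for $a\leq\ell\leq b$ and strictly
decreasing for $b\leq\ell\leq n$.
\end{enumerate}
For (B1), conjugate by the diagonal signs $\prod_{i\in S}\sigma_i$. This turns
$\partial_\sigma$ into $\partial=\partial_{\one}$ and $H$ into
$\sum_ew_e(D_e-A_e)$. Each $D_e-A_e$ is the identity minus a transposition of
vertices, so it commutes with $\partial$. Injectivity follows from
$\partial^*\partial=\partial\partial^*+(2\ell-n)I$ on level $\ell$. Fact (B2)
is the Lieb--Mattis theorem \cite{lm}.

Finally, we record a property of Lorentzian signature.

\begin{lemma}\label{lem:isotropic}
Let $P$ be a real symmetric matrix with at most one positive eigenvalue.
Suppose that $z^*Pz=0$, $Pz\neq0$, and $x^*Pz=0$. Then $x^*Px\leq0$. If
equality holds, then $P(x+tz)=0$ for some $t\in\R$.
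\end{lemma}

\begin{proof}
Choose $y$ with $y^*Pz\neq0$. The form $P$ has signature $(1,1)$ on the plane
spanned by $y$ and $z$. Hence the $P$-orthogonal complement $Z$ of this plane
is a complementary subspace on which $P\preceq0$. Since $x^*Pz=0$, some
$x'=x+tz$ lies in $Z$, and $x^*Px=x'^*Px'\leq0$. In case of equality,
semidefiniteness makes $x'$ $P$-orthogonal to $Z$. It is also $P$-orthogonal
to the plane, so $Px'=0$.
\end{proof}

\section{The local edge inequality}

Let $G$ be connected, and fix $1\leq k\leq n-1$ and $|\vartheta|\leq1$. Write
$p=\phi_{k+1}$ and $q=\phi_{k-1}$. The letter $R$, with or without primes,
always denotes a $(k-1)$-set. For $\chi$ on level $k$ and $f$ on level $k+1$,
define a vector and a symmetric matrix indexed by $V\setminus R$:
\[
 \chi_R(i)=\chi(R+i),\qquad
 f_R(i,j)=f(R+i+j)\ \ (i\neq j),\qquad f_R(i,i)=0 .
\]
Put $P_R=p_R$. This matrix has order at least two and positive off-diagonal
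entries. We work for now under the hypothesis
\begin{equation}\tag{L}\label{eq:L}
 \text{every $P_R$ has at most one positive eigenvalue.}
\end{equation}
It follows from \cite[Corollary 7.1]{jiang}, but it will also be proved
directly in Section~\ref{sec:global}. Set
\[
 \cQ_R(v;\chi,f)=2v^*\chi_R-v^*f_Rv,\qquad
 \cS_R=\{v\in\R^{V\setminus R}:P_Rv=\chi_R\}.
\]
Note that $\cQ_R$ is linear in the pair $(\chi,f)$.

\begin{lemma}[Edge inequality]\label{lem:edge}
Assume \eqref{eq:L}. Let $\chi$ be on level $k$, suppose that a vector
$v^R\in\cS_R$ is chosen for every $R$, and put $\tau(R)=(v^R)^*\chi_R$. Then,
for every edge $e$,
\[
 \cE_e(R):=\cQ_R(v^R;L_e\chi,L_ep)-(L_e\tau)(R)\geq0 .
\]
If $\cE_e(R)=0$, then the following hold for $v=v^R$.
\begin{enumerate}
\item[(a)] If $e=\{i,j\}$ is disjoint from $R$, then
$v_i^2+v_j^2+2\vartheta v_iv_j=0$.
\item[(b)] If $e=\{r,j\}$ with $r\in R$ and $j\notin R$, then some vector in
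$\cS_{R-r+j}$ agrees with $v$ outside $R+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e\subseteq R$, both terms of $\cE_e(R)$ vanish.

Let $e=\{i,j\}$ be disjoint from $R$, so that $(L_e\tau)(R)=0$. Let $B$ and
$B'$ be the matrices supported on the rows and columns $i,j$, with blocks
$\left(\begin{smallmatrix}\vartheta&1\\1&\vartheta\end{smallmatrix}\right)$
and
$\left(\begin{smallmatrix}1&\vartheta\\\vartheta&1\end{smallmatrix}\right)$.
Comparing entries gives
\[
 (L_e\chi)_R=B\chi_R,\qquad
 (L_ep)_R=BP_R+P_RB-2p(R+i+j)B' .
\]
Since $P_Rv=\chi_R$, the terms containing $B$ cancel, and
\[
 \cE_e(R)=2p(R+i+j)\bigl(v_i^2+v_j^2+2\vartheta v_iv_j\bigr)\geq0 .
\]

Now let $e=\{r,j\}$ with $r\in R$ and $j\notin R$. Put $R'=R-r+j$ and
$S=R+j=R'+r$. Restrict $v$ to $V\setminus S$ and extend it by zero, obtaining
$u$ on $V\setminus R$ and $u'$ on $V\setminus R'$. Because $L_e$ gives zero on
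sets containing $e$,
\begin{equation}\label{eq:cut}
 \cQ_R(v;L_e\chi,L_ep)=\cQ_{R'}(u';\chi,p)+\vartheta\,\cQ_R(u;\chi,p).
\end{equation}
Completing the square gives, for any $R$ and any vector $y$,
\[
 \cQ_R(y;\chi,p)=\tau(R)-(y-v^R)^*P_R(y-v^R).
\]
The vector $u-v$ is a multiple of the coordinate vector $\be_j$, and
$P_R(j,j)=0$. Hence $\cQ_R(u;\chi,p)=\tau(R)$. Subtracting
$(L_e\tau)(R)=\tau(R')+\vartheta\tau(R)$ from \eqref{eq:cut} leaves
\[
 \cE_e(R)=-x^*P_{R'}x,\qquad x=u'-v^{R'} .
\]
Moreover,
\[
 (P_{R'}u')_r=\sum_{i\notin S}p(S+i)v_i=(P_Rv)_j=\chi(S)=(P_{R'}v^{R'})_r,
\]
so $x^*P_{R'}\be_r=0$. Lemma~\ref{lem:isotropic}, with $z=\be_r$, gives
$\cE_e(R)\geq0$. In case of equality it gives $u'+t\be_r\in\cS_{R'}$ for some
$t$, which is (b).
\end{proof}

\section{Global rigidity and interlacing}\label{sec:global}

In the setting of Lemma~\ref{lem:edge}, suppose that $H_k\chi=\lambda\chi$.
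Then $\cQ_R(v^R;H\chi,Hp)=(2\lambda-h_{k+1})\tau(R)$. Summing over the edges
and pairing with $q$ gives
\begin{equation}\label{eq:sum}
 2(\lambda-m_k)\sum_Rq(R)\tau(R)=\sum_R\sum_eq(R)\,w_e\,\cE_e(R).
\end{equation}

\begin{lemma}[Rigidity]\label{lem:rigid}
Assume \eqref{eq:L}. Let $H_k\chi=m_k\chi$, where $\chi=0$ is allowed, and
suppose that every $\cS_R$ is nonempty. Then every element of every $\cS_R$ is
the restriction of a vector $\bar v\in\R^V$ such that
\begin{equation}\label{eq:rigid}
 \chi=\partial_{\bar v}p,\qquad
 \bar v_i^2+\bar v_j^2+2\vartheta\bar v_i\bar v_j=0
 \quad\text{for all }\{i,j\}\in E .
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:sum} vanishes for every choice of the $v^R$.
Therefore (a) and (b) hold for every $R$ and every $v\in\cS_R$.

Call $R$ and $R'$ \emph{neighbors} if $R'=R-r+j$ for some $r\in R$ and
$j\notin R$, whether or not $\{r,j\}$ is an edge. Call $v\in\cS_R$ and
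$v'\in\cS_{R'}$ \emph{compatible}, written $v\sim v'$, if they agree outside
$R\cup R'$. Given $v$, at most one $v'$ is compatible with it, since
$P_{R'}\be_r\neq0$.

We first show that, for pairwise neighbors $R,R',R''$,
\begin{equation}\label{eq:triangle}
 v\sim v'\ \text{ and }\ v'\sim v''\quad\Longrightarrow\quad v\sim v'' .
\end{equation}
Put $S=R\cup R''$. Outside $S$, the vectors $v$ and $v''$ agree except
possibly on $R'\setminus S$, which has at most one element. They agree there
too, because $p>0$ and
\[
 \sum_{i\notin S}p(S+i)v_i=\chi(S)=\sum_{i\notin S}p(S+i)v''_i .
\]

Next, every $v\in\cS_R$ has a compatible vector at every neighbor
$R''=R-r+j$. We use induction on the distance from $r$ to $j$ in $G$. Distance
one is (b). Otherwise take an interior vertex $l$ of a shortest path from $r$
to $j$. Put $R'=R-r+l$ if $l\notin R$, and $R'=R-l+j$ if $l\in R$. The
induction hypothesis applies to both steps $R\to R'\to R''$, and
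\eqref{eq:triangle} completes the induction.

Now extend $v\in\cS_R$ to $\bar v\in\R^V$. For $r\in R$, let $\bar v_r$ be the
$r$-coordinate of the compatible vector at $R-r+j$. By \eqref{eq:triangle},
this does not depend on $j$. The compatible vector $v'$ at any neighbor
$R'=R-r+j$ is then a restriction of $\bar v$. The extension built from $v'$ is
again $\bar v$. This is clear outside $R'$ and at $j$. At $r'\in R\cap R'$ it
follows from \eqref{eq:triangle}, applied to $R$, $R'$, and $R-r'+j$.

Any two $(k-1)$-sets are joined by a chain of neighbors, so $\bar v$ restricts
to an element of $\cS_R$ for every $R$. This says that
$\chi=\partial_{\bar v}p$. Since $k-1\leq n-2$, every edge is disjoint from
some $R$, and (a) gives the rest of \eqref{eq:rigid}.
\end{proof}

\begin{lemma}[Nondegeneracy]\label{lem:nondeg}
Assume \eqref{eq:L}.
\begin{enumerate}
\item[(1)] If $|\vartheta|<1$, or if $\vartheta=1$ and $G$ is not bipartite,
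then every $P_R$ is invertible and $m_k$ is not an eigenvalue of $H_k$.
\item[(2)] If $\vartheta=1$, $G$ is bipartite, and $k\geq n/2$, then
$\ker(H_k-m_kI)\subseteq\R\,\partial_\sigma p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edge equations in \eqref{eq:rigid} force $\bar v=0$ in case (1) and
$\bar v\in\R\sigma$ in case (2). Apply Lemma~\ref{lem:rigid} first with
$\chi=0$, so that $\cS_R=\ker P_R$. In case (2) we have
$\partial_\sigma p\neq0$ by (B1). Thus $\bar v=0$ in both cases, and every
$P_R$ is invertible. It follows that the sets $\cS_R$ are nonempty for every
$\chi$. Now apply Lemma~\ref{lem:rigid} to any $\chi\in\ker(H_k-m_kI)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interlace}]
Fix $n$ and $k$. Let $\Omega$ be the convex set of parameters $(w,\vartheta)$
with $|\vartheta|<1$ and with $w$ positive on every pair of vertices. The
subset of $\Omega$ on which \eqref{eq:L} holds is relatively closed. It is
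also open, because the $P_R$ are invertible on it by Lemma~\ref{lem:nondeg}.
It contains the point $w\equiv1$, $\vartheta=0$, where $p$ is constant and
$P_R$ is a positive multiple of $\one\one^*-I$. Hence \eqref{eq:L} holds
throughout $\Omega$. By continuity it holds for every connected graph and
every $|\vartheta|\leq1$.

By Lemma~\ref{lem:nondeg}, $m_k$ is never an eigenvalue of $H_k$ on $\Omega$.
The number of eigenvalues above $m_k$ is therefore constant there. At
$w\equiv1$, $\vartheta=0$, the token graph is a Johnson graph, for which
\[
 h_k=k(n-k),\qquad m_k=h_k-1,\qquad s_k=h_k-n .
\]
So $s_k<m_k<h_k$ on $\Omega$, and \eqref{eq:interlace} follows on its closure.

Let $G$ be connected. Then $s_k<h_k$, and one of the two inequalities is an
equality exactly when $m_k$ is an eigenvalue of $H_k$. If $\vartheta=-1$, each
$-H_\ell$ is a graph Laplacian, so all $h_\ell$ vanish; this is (i). By
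Lemma~\ref{lem:nondeg}(1), it remains to treat $\vartheta=1$ with $G$
bipartite. By complementation we may take $k\geq n/2$.

By (B1), $\partial_\sigma p$ is an eigenvector of $H_k$ with eigenvalue
$h_{k+1}$. So Lemma~\ref{lem:nondeg}(2) shows that $m_k$ is an eigenvalue if
and only if $h_{k-1}=h_{k+1}$, and that it is then simple. Now use (B2). If
$k<b$, then $a<k$ and $h_{k-1}=h_k=h_{k+1}$, which is (ii). If $k\geq b$ and
$k>a$, then $h_{k+1}<h_k\leq h_{k-1}$, and both inequalities are strict. In
the remaining case $k=a=b$, we have $h_{k-1}=h_{k+1}<h_k$, so $m_k=s_k$. This
is (iii).
\end{proof}

\begin{remark}[Fields and variable anisotropy]
Let $N_i$ be multiplication by the indicator of $i\in S$. Inequality
\eqref{eq:interlace} remains true if each edge has its own
$\vartheta_e\in[-1,1]$ and a real potential $\sum_i\mu_iN_i$ is added. Indeed,
Lemma~\ref{lem:edge} treats one edge at a time, and
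$\cQ_R(v^R;N_i\chi,N_ip)=(N_i\tau)(R)$. So \eqref{eq:sum} is unchanged, and
the deformation argument applies to the larger parameter set.
\end{remark}

\section{Perturbed heat flow and quantitative concavity}\label{sec:quant}

Following \cite{jiang}, identify $f$ with the polynomial
$\sum_Sf(S)y^{n-|S|}z^S$. Call a level-preserving operator \emph{admissible}
if it preserves Lorentzian polynomials of this form. We use the following
facts from \cite[Sections 3--5]{jiang}, which rest on \cite{bh}.

An operator $X$ acting only on the vertices $i,j$ is admissible if its symbol
\[
 u_iu_jX(1)+u_jX(z_i)+u_iX(z_j)+X(z_iz_j)
\]
has nonnegative coefficients and a Hessian with at most one positive
eigenvalue. The operators $e^{s(A_e\pm D_e)}$ and $e^{sH}$ are admissible for
$s\geq0$. If $X$ is admissible, with block $X_\ell$ on level $\ell$, then
$\one^*X_\ell\one/\binom n\ell$ is log-concave in $\ell$.

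For $e=\{i,j\}$, let $M_e^+$ move a token from $i$ to $j$, and let $M_e^-$ be
its transpose, so that $A_e=M_e^++M_e^-$. For $\delta>-1$ and $s\geq0$, the
operators $I+\delta N_i+sM_e^\pm$ have the symbols
\[
 \bigl(u_i+(1+\delta)z_i\bigr)(u_j+z_j)+sz_ju_j
 \quad\text{and}\quad
 \bigl(u_i+(1+\delta)z_i\bigr)(u_j+z_j)+sz_iu_i .
\]
Each equals $x_1x_2+x_1x_3+s'x_2x_3$ for three linear forms $x_1,x_2,x_3$ and
some $s'\geq0$. The Hessian of this quadratic has trace zero and nonnegative
determinant, hence at most one positive eigenvalue. So these operators are
admissible too.

Let $\mathcal X$ be the set of finite products of the admissible operators
just listed. Its elements are entrywise nonnegative, and it is closed under
transposition. For $X\in\mathcal X$, apply log-concavity to the powers of
$X^*X$ and use \eqref{eq:growth}. This gives, for the operator norms,
\begin{equation}\label{eq:norms}
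 \|X_{k-1}\|\,\|X_{k+1}\|\leq\|X_k\|^2 .
\end{equation}

We now prove Theorem~\ref{thm:quant}. By scaling, assume $W=1$, so that
$g:=g_k\in(0,4]$. Put $\varepsilon=1-|\vartheta|$. The letters $C$ and $c$,
with or without subscripts, denote positive absolute constants. For $T\geq1$
set $\eta=\Gamma_kT+e^{-gT}$. The main step is the bound
\begin{equation}\label{eq:eta}
 \eta\geq c_0\,\varepsilon^2n^{-12}T^{-4}.
\end{equation}
In proving it we may assume $\eta\leq1/100$.

Let $K_t$ act as $e^{t(H_\ell-h_\ell)}$ on level $\ell$. It is an entrywise
nonnegative contraction that fixes each $\phi_\ell$. Write
$\ev X_\ell=\phi_\ell^*X\phi_\ell$ and
\[
 \ev X'=\tfrac12\bigl(\ev X_{k+1}-\ev X_{k-1}\bigr),\qquad
 \ev X''=\ev X_{k+1}+\ev X_{k-1}-2\ev X_k .
\]

\begin{lemma}\label{lem:pulse}
Let $X=X^{(1)}K_tX^{(2)}$ with $X^{(1)},X^{(2)}\in\mathcal X$ and
$0\leq t\leq T$. If $\|X\|\leq4$ and $\ev X_k\geq1/4$, then
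$\ev X''\leq C\bigl((\ev X')^2+\eta\bigr)$.
\end{lemma}

\begin{proof}
Let $r_\ell=\|(K_TXK_T)_\ell\|$. Inequality \eqref{eq:norms}, applied to
$e^{TH}X^{(1)}e^{tH}X^{(2)}e^{TH}$, gives
$r_{k-1}r_{k+1}\leq e^{3T\Gamma_k}r_k^2$. We have $r_\ell\geq\ev X_\ell\geq0$.
On level $k$ we have $\|K_T-\phi_k\phi_k^*\|\leq e^{-gT}$, so
$r_k\leq\ev X_k+8e^{-gT}$. Therefore
\[
 \ev X_k^2+C\eta\geq\ev X_{k-1}\ev X_{k+1}
 =\bigl(\ev X_k+\tfrac12\ev X''\bigr)^2-(\ev X')^2
 \geq\ev X_k^2+\ev X_k\ev X''-(\ev X')^2 .\qedhere
\]
\end{proof}

\emph{Step 1: single insertions.} Apply Lemma~\ref{lem:pulse} to
$I\pm\sqrt\eta\,N_i$ and to
$e^{\sqrt\eta(A_e\pm D_e)}=I+\sqrt\eta(A_e\pm D_e)+O(\eta)$. We obtain
\begin{equation}\label{eq:single}
 |\ev{N_i}''|\leq C\sqrt\eta,\qquad \ev{A_e\pm D_e}''\leq C\sqrt\eta .
\end{equation}
In particular $\ev{A_e}''\leq C\sqrt\eta$. For the appropriate sign,
$L_e=\varepsilon A_e+|\vartheta|(A_e\pm D_e)$. Since
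$\sum_ew_e\ev{L_e}''=-\Gamma_k\geq-\eta$, it follows that
$\sum_ew_e\ev{A_e}''\geq-C\sqrt\eta/\varepsilon$. Combining the two one-sided
bounds gives
\begin{equation}\label{eq:zeta}
 \sum_ew_e\zeta_e\leq\frac{C\sqrt\eta}{\varepsilon},
 \qquad\text{where}\quad\zeta_e=\sqrt\eta+|\ev{A_e}''|\leq3 .
\end{equation}

\emph{Step 2: two insertions.} As $\sum_i\ev{N_i}'=1$, some vertex $i$ has
$\beta:=\ev{N_i}'\in[1/n,1/2]$. Let $e=\{i,j\}$ be an edge at this vertex.
Both $\ev{M_e^\pm}_\ell$ equal $\frac12\ev{A_e}_\ell\in[0,\frac12]$. Put
\[
 \gamma=\ev{M_e^\pm}'\in[-\tfrac14,\tfrac14],\qquad
 Y^\pm=\beta M_e^\pm-\gamma N_i .
\]
Then $\ev{Y^\pm}'=0$, and $|\ev{Y^\pm}''|\leq C\zeta_e$ by \eqref{eq:single}.

For $|\delta|\leq1/2$ and $0\leq t\leq T$, take
$X=(I+\delta N_i)K_t(I+Y^\pm)$. This operator has norm less than $4$ and is
entrywise at least $\frac38K_t$, so Lemma~\ref{lem:pulse} applies. Since
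\[
 \ev X_\ell=1+\delta\ev{N_i}_\ell+\ev{Y^\pm}_\ell
 +\delta\ev{N_iK_tY^\pm}_\ell,
\]
we have $|\ev X'|\leq C|\delta|$, and hence
$\delta\ev{N_iK_tY^\pm}''\leq C(\delta^2+\zeta_e)$. Using both values
$\delta=\sqrt{\zeta_e}/4$ and $\delta=-\sqrt{\zeta_e}/4$ gives
$|\ev{N_iK_tY^\pm}''|\leq C\sqrt{\zeta_e}$. Finally,
$Y^+-Y^-=\beta(M_e^+-M_e^-)$, so
\begin{equation}\label{eq:current}
 \bigl|\ev{N_iK_t(M_e^+-M_e^-)}''\bigr|\leq Cn\sqrt{\zeta_e}.
\end{equation}

\emph{Step 3: integration in time.} Let $u(t)=\ev{N_iK_tN_i}''$. We have
\[
 (H-h_\ell)N_i\phi_\ell=[H,N_i]\phi_\ell
 =\sum_{e\ni i}w_e(M_e^+-M_e^-)\phi_\ell .
\]
So \eqref{eq:current}, \eqref{eq:zeta}, and Cauchy--Schwarz give
$|du/dt|\leq Cn\varepsilon^{-1/2}\eta^{1/4}$ on $[0,T]$. Also
$u(0)=\ev{N_i}''\leq C\sqrt\eta$.

Put $\rho_\ell=\ev{N_i}_\ell$. The spectral theorem gives
$\ev{N_iK_TN_i}_\ell\geq\rho_\ell^2$ for every $\ell$, and
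$\ev{N_iK_TN_i}_k\leq\rho_k^2+e^{-gT}$. Moreover,
\[
 \rho_{k+1}^2+\rho_{k-1}^2=2\bigl(\rho_k+\tfrac12\ev{N_i}''\bigr)^2+2\beta^2 .
\]
Hence $u(T)\geq2n^{-2}-C\sqrt\eta$. Comparing $u(T)$ with $u(0)$ yields
$n^{-2}\leq CnT\varepsilon^{-1/2}\eta^{1/4}$, which is \eqref{eq:eta}.

To finish, put $x=8n/(\varepsilon g)\geq4$ and $T=C_1g^{-1}\log x$ with
$C_1\geq4$. Then $1\leq T\leq C_1x^2$, and both $n$ and $\varepsilon^{-1}$ are
at most $x$. The right side of \eqref{eq:eta} is thus at least
$c_0C_1^{-4}x^{-22}$. For a sufficiently large absolute $C_1$, the term
$e^{-gT}=x^{-C_1}$ is at most half of this. Therefore
\[
 \Gamma_k\geq\tfrac12c_0\,\varepsilon^2n^{-12}T^{-5}
 \geq c\,\varepsilon^3n^{-13}g^6,
\]
where we used $\log^5x\leq Cx$. This proves Theorem~\ref{thm:quant}.

\section{Two copies of the adjacency matrix}\label{sec:adj}

Let $\vartheta=0$. By continuity, it suffices to prove \eqref{eq:adj} for
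connected $G$. The operator $\mathbb A=H\otimes I+I\otimes H$ acts on
functions of pairs $(S,S')$. Let $\cV_d$ be the space of functions on pairs
with $|S|=k+d$ and $|S'|=k-d$. The top eigenvalue of $\mathbb A$ on $\cV_d$ is
$h_{k+d}+h_{k-d}$. The \emph{occupancy} of a pair is
$\one_S+\one_{S'}\in\{0,1,2\}^V$.

\begin{lemma}[Switching]\label{lem:switch}
Let $U$ be multiplication by a real function of the occupancy. Then
$\lmax\bigl((\mathbb A+U)|_{\cV_1}\bigr)\leq
\lmax\bigl((\mathbb A+U)|_{\cV_0}\bigr)$.
\end{lemma}

\begin{proof}
After adding a constant, assume $U\geq0$. The sum of the entries of
$(\mathbb A+U)^J$ on $\cV_d$, for $J\geq1$, is the total weight of the
$J$-step walks in which each step either stays put or moves one token along an
edge. The weight of a walk depends only on its sequence of occupancies. By
\eqref{eq:growth}, it is enough to show that each such sequence comes from at
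least as many walks in $\cV_0$ as in $\cV_1$.

Fix a sequence that comes from a walk in $\cV_1$. A walk with this sequence is
specified by labeling each singly occupied point $(i,t)$ with $+1$ or $-1$,
according as $i$ lies in $S$ or in $S'$ at time $t$. The constraints on the
labels are as follows. At a vertex not involved in step $t\to t+1$, the label
persists. If the step moves a token from $i$ to $j$, the occupancies of
$(i,j)$ change in one of four ways:
\[
 (1,0)\to(0,1),\quad(2,1)\to(1,2),\quad(1,1)\to(0,2),\quad(2,0)\to(1,1).
\]
Each involves exactly two labeled points. Their labels must be equal in the
first two cases and opposite in the last two.

Join two points when a constraint relates them. Points at times $0$ and $J$
have degree one, and all others have degree two. The components are therefore
paths and cycles. Each has exactly two valid labelings, which are negatives of
each other. The sum of the labels of a component at time $t$ does not depend
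on $t$. It is $\pm1$ for a path from time $0$ to time $J$. It is zero for
every other component, since such a component misses one of those two times.

The sum of all labels at a given time is $|S|-|S'|=2d$. If there are $2r$
paths from time $0$ to time $J$ and $r'$ other components, the number of walks
in $\cV_d$ is $2^{r'}\binom{2r}{r+d}$. This is largest at $d=0$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:adj}]
Fix a vertex $i$, and put $\Phi=\phi_k\otimes\phi_k$. Let $\nu$ and $\omega$
be the laws of the occupancy at $i$ under the probability measures $\Phi^2$
and $(p\otimes q)^2$. Let $f$ be a positive function on $\{0,1,2\}$ with
$\mathbb E_\nu f=1$, viewed as a function of that occupancy. On $\cV_0$,
\[
 \mathbb A\preceq(2h_k-g_k)I+g_k\Phi\Phi^*,\qquad \Phi\Phi^*\preceq1/f,
\]
the second inequality being Cauchy--Schwarz. Thus $U=g_k(1-1/f)$ satisfies
$\mathbb A+U\preceq2h_kI$ on $\cV_0$. By Lemma~\ref{lem:switch} the same holds
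on $\cV_1$. Testing on $p\otimes q$ gives
$\Gamma_k\geq g_k(1-\mathbb E_\omega[1/f])$. Letting $f$ approach a multiple
of $\sqrt{\omega/\nu}$, we obtain
\begin{equation}\label{eq:hellinger}
 \Gamma_k\geq g_k(1-\alpha^2),\qquad\alpha=\sum_{t=0}^2\sqrt{\nu_t\omega_t}.
\end{equation}

Write $\rho_\ell=\phi_\ell^*N_i\phi_\ell$. The law $\nu$ is binomial with
parameter $\rho_k$, so $\alpha=\xi^*Z\xi$ with
\[
 \xi=\begin{pmatrix}\sqrt{1-\rho_k}\\\sqrt{\rho_k}\end{pmatrix},\qquad
 Z=\begin{pmatrix}\sqrt{\omega_0}&\sqrt{\omega_1/2}\\
 \sqrt{\omega_1/2}&\sqrt{\omega_2}\end{pmatrix}.
\]
The vector $\xi$ has unit length, and the squares of the two eigenvalues of
$Z$ sum to one. Hence $1-\alpha^2\geq1-\|Z\|^2\geq(\det Z)^2$. Put
\[
 x_i=\sqrt{\rho_{k+1}(1-\rho_{k-1})},\qquad
 y_i=\sqrt{\rho_{k-1}(1-\rho_{k+1})}.
\]
Then $\omega_1=x_i^2+y_i^2$ and $\omega_0\omega_2=x_i^2y_i^2$, so
$\det Z=-(x_i-y_i)^2/2$.

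Summing over the vertices gives $\sum_i(x_i^2-y_i^2)=2$. By Cauchy--Schwarz,
\[
 \sum_i(x_i+y_i)\leq\sqrt{(k+1)(n-k+1)}+\sqrt{(k-1)(n-k-1)}
 \leq2\sqrt{k(n-k)} .
\]
So some vertex has $x_i-y_i\geq1/\sqrt{k(n-k)}$. For that vertex,
\eqref{eq:hellinger} gives the lower bound.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:adj}]
Work over $\mathbb C$. Each vertex has four states: empty ($\mathsf0$), in $S$
only ($\uparrow$), in $S'$ only ($\downarrow$), or in both ($\mathsf2$).
Replace $\uparrow,\downarrow$ by the orthonormal pair
\[
 \mathsf x=\frac{{\uparrow}+{\downarrow}}{\sqrt2},\qquad
 \mathsf y=\frac{{\uparrow}-{\downarrow}}{\mathrm i\sqrt2},
 \qquad\text{and note that}\quad
 \psi:={\uparrow\downarrow}+{\downarrow\uparrow}=\mathsf{xx}+\mathsf{yy}.
\]
An edge term $A_e\otimes I+I\otimes A_e$ exchanges a singly occupied endpoint
with an endpoint in state $\mathsf0$ or $\mathsf2$. Its only other part is
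$\psi(\mathsf{02}+\mathsf{20})^*+(\mathsf{02}+\mathsf{20})\psi^*$. Hence
$\mathbb A$ is entrywise nonnegative in the product basis formed from
$\mathsf0,\mathsf x,\mathsf y,\mathsf2$. It also commutes with the permutation
$\kappa$ of this basis that exchanges $\mathsf x$ and $\mathsf y$ at every
vertex.

Let $\Sigma$ exchange the two copies. At each vertex it negates $\mathsf y$
and fixes the other three states. The $(-1)$-eigenspace $\cV^-$ of $\Sigma$ in
$\bigoplus_d\cV_d$ is therefore spanned by the basis vectors of total
occupancy $2k$ with an odd number of $\mathsf y$'s. These also have an odd
number of $\mathsf x$'s, so $\kappa$ permutes them. Take a nonnegative top
eigenvector of $\mathbb A$ on $\cV^-$ and add its image under $\kappa$. The
result is a top eigenvector $\Psi\neq0$ with $\kappa\Psi=\Psi$ and
$\Sigma\Psi=-\Psi$.

Since $\kappa{\uparrow}=\mathrm i{\downarrow}$ and
$\kappa{\downarrow}=-\mathrm i{\uparrow}$, the product $\Sigma\kappa$ acts as
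$(-1)^d$ on $\cV_d$. So $\Psi$ is supported on odd $d$. By concavity,
\[
 \lmax(\mathbb A|_{\cV^-})\leq\max_{d\text{ odd}}(h_{k+d}+h_{k-d})
 =h_{k+1}+h_{k-1}.
\]
The antisymmetrized product of the top two eigenvectors of $H_k$ lies in
$\cV^-$ and has eigenvalue $h_k+s_k$. Thus $h_k+s_k\leq h_{k+1}+h_{k-1}$,
which is $\Gamma_k\leq g_k$.

On a path, moves preserve the order of the tokens, so $A_k$ is the operator
induced by $A_1$ on the $k$th exterior power. Its eigenvalues are the sums
over $k$-subsets of the eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ of
$A_1$. Hence $\Gamma_k=\lambda_k-\lambda_{k+1}=g_k$.
\end{proof}

\section{Strict monotonicity and the first excited level}
\label{sec:consequences}

\begin{corollary}[Strict APS inequalities]\label{cor:aps}
Let $G$ be connected, $-1<\vartheta\leq1$, and $0\leq k<\lfloor n/2\rfloor$.
Then $h_k<h_{k+1}$, unless $\vartheta=1$ and $G$ is bipartite with a class of
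size at most $k$. In that case $h_k=h_{k+1}$.
\end{corollary}

\begin{proof}
Equality in the exceptional case is (B2). In all other cases
$\Gamma_{k+1}>0$ by Theorem~\ref{thm:interlace}. Concavity and the symmetry
$h_\ell=h_{n-\ell}$ give $h_{k+2}\geq h_k$, since $k\leq k+2\leq n-k$.
Therefore $h_{k+1}>(h_k+h_{k+2})/2\geq h_k$.
\end{proof}

\begin{corollary}[First excited level]\label{cor:excited}
Let $G$ be connected, $n$ even, and $-1<\vartheta\leq1$. If $\vartheta=1$ and
$G$ is bipartite, assume that its classes have equal size. Then $h_{n/2}$ is
the simple top eigenvalue of $H=\bigoplus_kH_k$, and the next eigenvalue is
$h_{n/2-1}$. Its multiplicity is three if $\vartheta=1$ and $G$ is bipartite,
and two otherwise.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:aps} and symmetry, each of the levels $n/2\pm1$
contributes $h_{n/2-1}$ once, and all other eigenvalues away from the middle
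level are smaller. At the middle level $m_{n/2}=h_{n/2-1}$, and
Theorem~\ref{thm:interlace} applies.
\end{proof}

For bipartite $G$ and $\vartheta=1$, the operator $H$ is unitarily equivalent
to $\sum_{\{i,j\}\in E}w_{ij}(\frac12-2\,\mathbf S_i\cdot\mathbf S_j)$, where
the $\mathbf S_i$ are spin-$\frac12$ operators. Corollary~\ref{cor:excited}
therefore says that the first excited level of the Heisenberg antiferromagnet
on a connected balanced bipartite graph is one triplet. In particular, every
excited singlet lies strictly above it. The Lieb--Mattis theorem orders the
lowest states of different total spins and does not give this comparison.

Lower bounds on the triplet energy thus become bounds on the full gap. For
example, take the torus $(\mathbb Z/L\mathbb Z)^d$ with $L\geq4$ even, unit
weights, and $n=L^d$. The Gaussian domination inequality of Kennedy, Lieb, and
Shastry \cite{kls}, for a constant field, says that the lowest eigenvalue of
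\[
 \sum_{\{i,j\}\in E}\Bigl(S^x_iS^x_j+S^y_iS^y_j
 +\tfrac12(S^z_i+S^z_j-t)^2\Bigr),\qquad t\in\R,
\]
is smallest at $t=0$. Taking $t=2/n$ shows that states with $\sum_iS_i^z=1$
have energy at least $2d/n$ above the ground state of
$\sum\mathbf S_i\cdot\mathbf S_j$. By Corollary~\ref{cor:excited}, the whole
spectral gap is at least $2d/n$.

Two sharper statements remain unproved here. The first is
$\Gamma_k\leq(1+\vartheta)g_k$ for $0\leq\vartheta\leq1$, which a single edge
would attain; we have established it only at the two endpoints. The second is
$\Gamma_k\geq2g_k/n$ for adjacency matrices, which complete graphs would
attain for every $k$. We also do not know whether the lower bound in
Theorem~\ref{thm:quant} can be made linear in $g_k$ when $\vartheta\neq0$.

\begin{thebibliography}{99}

\bibitem{aps}
A.~Apte, O.~Parekh, and J.~Sud,
\emph{Conjectured bounds for 2-local Hamiltonians via token graphs},
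arXiv:2506.03441.

\bibitem{bh}
P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials},
Ann. of Math. 192 (2020), 821--891.

\bibitem{bglw}
S.~Bravyi, D.~Gosset, Y.~Liu, and B.~Wong,
\emph{Efficient quantum algorithm for Heisenberg spin systems},
arXiv:2607.14401.

\bibitem{fabila}
R.~Fabila-Monroy, D.~Flores-Pe\~naloza, C.~Huemer, F.~Hurtado, J.~Urrutia, and
D.~R. Wood, \emph{Token graphs}, Graphs Combin. 28 (2012), 365--380.

\bibitem{ginibre}
J.~Ginibre, \emph{General formulation of Griffiths' inequalities},
Comm. Math. Phys. 16 (1970), 310--328.

\bibitem{hofgard}
J.~Hofgard, \emph{The geometry of Lee--Yang tensors}, arXiv:2610.09485.

\bibitem{jiang}
W.~Jiang, \emph{Discrete concavity of token-graph spectral radii via
Lorentzian semigroups}, arXiv:2609.25037.

\bibitem{kls}
T.~Kennedy, E.~H. Lieb, and B.~S. Shastry,
\emph{Existence of N\'eel order in some spin-$1/2$ Heisenberg
antiferromagnets}, J. Stat. Phys. 53 (1988), 1019--1030.

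\bibitem{kratt}
C.~Krattenthaler, \emph{Combinatorial proof of the log-concavity of the
sequence of matching numbers}, J. Combin. Theory Ser. A 74 (1996), 351--354.

\bibitem{lnwy}
M.~Lemm, B.~Nachtergaele, S.~Warzel, and A.~Young,
\emph{The charge gap is greater than the neutral gap in fractional quantum
Hall systems}, arXiv:2410.11645.

\bibitem{lm}
E.~Lieb and D.~Mattis, \emph{Ordering energy levels of interacting spin
systems}, J. Math. Phys. 3 (1962), 749--751.

\bibitem{os}
A.~Ostrowski and H.~Schneider, \emph{Some theorems on the inertia of general
matrices}, J. Math. Anal. Appl. 4 (1962), 72--84.

\bibitem{rt}
C.~Rayudu and J.~Takahashi, \emph{Spectral gap of Lee--Yang Hamiltonians},
arXiv:2607.10765.

\bibitem{schneider}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.,
Cambridge University Press, 2014.

\bibitem{wei}
D.~Wei, \emph{Generators of stability-preserving semigroups, spectral gaps,
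and classical ground-state computation}, arXiv:2609.26802.

\end{thebibliography}

\end{document}
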